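# Sharp thresholds for cyclicity and crossed products over function fields of $p$-adic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a $p$-adic curve and let $\ell\ne p$ be prime. We determine exactly the $b$ for which all $F$-division algebras of index $\ell^b$ are cyclic. Under a mild hypothesis, satisfied whenever the curve has a rational point, we also determine exactly when they are all crossed products. In particular, if $p\nmid n$ and $\mu_n\subset F$, every division algebra of degree $n$ is a symbol algebra. We also construct indecomposable algebras of period $p^a$ and index $p^b$ over every such $F$, for all $1\le a\le b\le 2a-1$.

## 1. Introduction

Let $K/\mathbb Q_p$ be finite with residue field $k$, and let $F$ be the function field of a smooth projective geometrically connected $K$-curve. A *model* is a regular flat projective $\mathcal O_K$-curve with function field $F$ whose reduced closed fibre has strict normal crossings. We denote components of the closed fibre by their generic points $\eta$. The residue field $\kappa(\eta)$ is a global field with finite constant field $k_\eta$. Put
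$$k_F=\bigcap_\eta k_\eta\subset\bar k .$$
Blowing up a closed point does not change $k_F$, so $k_F$ depends only on $F$.

For a prime $\ell\neq p$ and a finite field $k'\supset k$, let
$$r(k')=v_\ell(|k'^{*}|),\qquad s(k')=v_\ell(|k'(\mu_\ell)^*|).$$
Write $r=r(k_F)$ and $s=s(k_F)$. Then $s\ge1$ and $r\in\{0,s\}$.

### Known results

Brussel and Tengan [BT], extending [Br01] and [BMT11] (see also Chen [Ch]), proved two existence theorems for $\ell\ne p$:

- For each component $\eta$ there are noncrossed products of period and index $\ell^{r(k_\eta)+s(k_\eta)+1}$.
- There are indecomposable algebras of period $\ell^a$ and index $\ell^b$ for $1\le a\le b\le 2a-1$.

For $\ell=p$, Tengan [Te] constructed indecomposable algebras of period $p^2$ and index $p^3$, assuming good reduction and $\mu_{p^2}\subset K$.

In the positive direction, Saltman proved that the index divides the square of the period when the period is prime to $p$ [Sa97], and that algebras of prime degree $\ell\neq p$ are cyclic [Sa07]. Brussel, McKinnie and Tengan [BMT16] proved that a class of period $n$ prime to $p$ is a sum of two $\mathbb Z/n$-cyclic classes. Algebras of degree $4$ are $(\mathbb Z/2)^2$-crossed products [Al], and [RST] implies that they are cyclic over $F$ if $\sqrt{-1}\in F$. I know of no earlier result showing that all $F$-division algebras of some degree $\ell^b>4$ with $b\geq2$ are crossed products.

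### New results

**Theorem A.** *Let $\ell\ne p$ and $b\ge1$.*

1. *Every $F$-division algebra of index $\ell^b$ is cyclic if and only if $b\le s$.*
2. *If $b>r+s$, there are noncrossed products of period and index $\ell^b$. If $b\le r+s$ and $\mu_{\ell^r}\subset F$, every $F$-division algebra of index $\ell^b$ is an abelian crossed product.*
3. *Let $b>r+s$, and if $r>0$ assume $b\ne 2r+1$. A noncrossed product of period $\ell^a$ and index $\ell^b$ exists if and only if $a\le b\le 2a-1$.*

The condition $\mu_{\ell^r}\subset F$ holds if $r=0$ or $k_F=k$. We have $k_F=k$ if the curve has good reduction. The same is true if it has a zero-cycle of degree one, because $[k_F:k]$ divides the degree of every closed point.

For example, over $\mathbb Q_{19}(t)$ all division algebras of degree $9$ are cyclic. In degrees $27$ and $81$ all are crossed products, but not all are cyclic. In degree $243$ there are noncrossed products.

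Theorem A can also lower the index found in [BT]. Suppose $K=\mathbb Q_5$, $\ell=3$, and the closed fibre has two components, with constant fields $\mathbb F_{25}$ and $\mathbb F_{125}$. Then [BT] gives index $27$, while the true minimum is $9$.

The positive assertions come from the following theorem. Say that a pair $(f,g)$ *splits* a Brauer class if the class vanishes over every extension field in which $f$ is an $m$-th power and $g$ is an $n$-th power.

**Theorem B.** *Let $m\mid n$ be powers of $\ell\neq p$, with $n>1$ and $\mu_m\subset F$. If $\ell=2$, assume $\sqrt{-1}\in k_F$. Then every class in $\operatorname{Br}(F)$ of index dividing $mn$ is split by a pair $(f,g)\in F^*\times F^*$.*

Taking $m=1$ and $\ell$ odd, every division algebra of degree $n$ has a maximal subfield $F(\sqrt[n]{g})$, with no assumption on roots of unity.

**Theorem C.** *For every prime $\ell$, including $\ell=p$, and all $1\le a\le b\le 2a-1$, there is an indecomposable $F$-division algebra of period $\ell^a$ and index $\ell^b$.*

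Three questions about noncrossed products are not settled here: the range $s<b\le 2s$ when $\mu_{\ell^r}\not\subset F$; the full list of periods at the single index $\ell^{2r+1}$ when $r>0$; and the case $\ell=p$.

### Method

As in Saltman's work, we split a class by killing its ramification. Class field theory gives a splitting pair on each component. The main new step shows that the two pairs meeting at a node are joined by a chain of elementary moves. We blow up until each move has its own node, and then patch. This resembles the use of $R$-equivalence for tori in [CHHKPS].

The negative results refine constructions of Brussel [Br95] and Hanke–Sonn [HS]. They also use Amitsur's idea of imposing incompatible Galois groups [Am].

## 2. Tools

All characters and Brauer classes are $\ell$-primary. We write $|\psi|$ for the order of a character, $L(\psi)$ for the field it defines, and $(\psi,x)$ for the cyclic class. A character is *constant* if it is split by roots of unity of order prime to $p$.

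For a point $\xi$ of the closed fibre, $F_\xi$ is the fraction field of the completed local ring. If $P$ is a closed point on $\eta$, the *branch field* $F_{\eta,P}$ is the completion of $F_P$ along $\eta$. It contains $F_\eta$, has the same uniformizer, and has residue field the completion $\kappa(\eta)_P$.

**(F1) Complete fields.** Over a complete discretely valued field with residue field $\kappa$ and uniformizer $\pi$, a class split by an unramified extension is uniquely $\alpha=\alpha_0+(\chi,\pi)$, with $\alpha_0$ and $\chi$ defined over $\kappa$. This applies to all classes if $\ell\ne\operatorname{char}\kappa$. One has
$$\operatorname{ind}\alpha=|\chi|\cdot\operatorname{ind}(\alpha_0|_{\kappa(\chi)}),$$
and the division algebra has ramification index $|\chi|$ [JW, Theorem 5.15]. If it is a crossed product, then some Galois extension of $\kappa$ of degree $\operatorname{ind}\alpha$ contains $\kappa(\chi)$ and splits $\alpha_0$ [Ha].

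**(F2) Patching.** Let $\mathcal P$ be a finite set of closed points containing the nodes and meeting every component. Let $U$ run over the components of its complement in the closed fibre. Let $F_U$ be the fraction field of the completed ring $\hat R_U$ of functions regular along $U$. Then $F_U\subset F_\xi$ for all $\xi\in U$.

Classes over the $F_U$ and the $F_P$ ($P\in\mathcal P$) that agree over the branch fields come from a class over $F$. This holds for $H^1(-,G)$ with $G$ a finite commutative $F$-group scheme [HHK15, Theorem 3.5], and for Brauer groups [HH, §7]. The index of a Brauer class over $F$ is the least common multiple of its indices over these patches [HHK09, Theorem 5.1].

**(F3) Unramified classes.** Let $\ell\ne p$ and let $F'/F$ be finite. A class over $F'$ that is unramified at every discrete valuation is zero ([Gr, Theorem 3.1] and purity; see [Sa97]). Every completion of $F$ at a discrete valuation contains some $F_\xi$ [HHK15, Proposition 7.4].

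We freely use class field theory for global function fields. This includes the Grunwald–Wang theorem, which has no special case there. Such a field has places of every sufficiently large degree.

## 3. Splitting pairs at a closed point

Throughout §§3–4 we assume the hypotheses of Theorem B, put $N=mn$, and fix a primitive $m$-th root of unity in $F$. Two pairs over a field $L$ are *equivalent* if they agree in
$$L^*/L^{*m}\times L^*/L^{*n}=H^1(L,\mu_m\times\mu_n).$$

### 3.1. Monomial classes

Let $R$ be the completed local ring at a closed point $P$, with regular parameters $t_1,t_2$. Let $E$ be the completion of $F_P$ along either $t_i$. Let $q$ be the $\ell$-part of $|\kappa(P)^*|$. Our hypotheses give $m\mid q$, and $4\mid q$ if $\ell=2$; this subsection needs only $\ell\neq p$.

A *monomial* is a unit of $R$ times $t_1^{i}t_2^{j}$ with $i,j\in\mathbb Z$. It is *primitive* if $(i,j)\not\equiv(0,0)\bmod\ell$. Monomials represent all classes in $E^*/E^{*\ell^c}$, for every $c$.

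Obtain $\Omega$ from $F_P$ by adjoining all roots of unity of order prime to $p$ and all $\ell$-power roots of $t_1,t_2$. Then
$$\operatorname{Gal}(\Omega E/E)=\operatorname{Gal}(\Omega/F_P)=\mathbb Z_\ell(1)^2\rtimes\hat{\mathbb Z},$$
and $(\Omega E)^*$ is $\ell$-divisible. For a finite extension $F'$ of $F_P$ in $\Omega$, call a Brauer class *monomial* if it is inflated from $H^2(\operatorname{Gal}(\Omega/F'),\mu_{\ell^\infty})$. Since $H^1(\Omega E,\mu_{\ell^\infty})=0$, inflation–restriction gives:

**Transfer principle.** *A monomial class over $F'$ vanishes if and only if it vanishes over the field $F'\otimes_{F_P}E$.*

For $\lambda\in\mathbb Q_\ell/\mathbb Z_\ell$, let $\lambda\theta$ be the constant character sending Frobenius to $\lambda$. Choose a primitive $q$-th root of unity compatible with the fixed $m$-th root. For $\omega\in q^{-1}\mathbb Z/\mathbb Z$, let $\omega[y]$ be the corresponding multiple of the Kummer character of $y$. Thus $(f,g)_m=(m^{-1}[f],g)$. Choose $u\in R^*$ with $\omega[u]=\omega\theta$ for all $\omega$.

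Applying the Witt decomposition twice, every class over $E$ is uniquely
$$(\lambda_1\theta,t_1)+(\lambda_2\theta,t_2)+(\omega[t_1],t_2).$$
So it comes from a monomial class over $F_P$. Up to interchanging the $t_i$, we have $\lambda_1=j\lambda_2$ for an integer $j$. The class is then $(\lambda_2\theta+\omega[t_1],(-t_1)^jt_2)$. Hence every monomial class can be written
$$\alpha=(\psi,x),\qquad x\text{ a monomial},\quad|\psi|=\operatorname{per}\alpha. \tag{1}$$

*A class over $F_P$ that is unramified on $\operatorname{Spec}R[1/t_1t_2]$ is monomial.* Indeed, subtract the monomial class that agrees with it over the completion along $t_2$. The difference ramifies at most along $t_1$. Its residue there is constant, because the residue maps form a complex [Ka, §1]. By purity and $\operatorname{Br}R=0$, the difference is $(\lambda\theta,t_1)$. It vanishes over the completion along $t_2$, so $\lambda=0$.

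We also use duality for the two-dimensional local field $E$ [Mi, I.2.17]. Cup product and the iterated residue give a pairing
$$\langle\ ,\ \rangle:\operatorname{Br}(E)[\ell^\infty]\times E^*\to H^3(E,\mathbb Q_\ell/\mathbb Z_\ell(2))=\mathbb Q_\ell/\mathbb Z_\ell$$
with trivial left kernel. In finite extensions, restriction and corestriction are adjoint for this pairing.

Let $x,y$ be monomials whose exponent vectors are independent modulo $\ell$. Every monomial class has the form $\alpha=(\lambda\theta+\omega[y],x)+(\lambda'\theta,y)$. Antisymmetry, $(z,-z)=0$, and $(\lambda\theta,R^*)=0$ give
$$\langle\alpha,\;u^i(-y)^j(-x)^h\rangle=\delta\,(\lambda j-\omega i-\lambda'h), \tag{2}$$
where $\delta\in\mathbb Z_\ell^*$ is, up to sign, the determinant of the exponent vectors.

### 3.2. Good pairs

Fix a monomial class $\alpha$ over $F_P$ with $N\alpha=0$. Note that $-1$ is an $\ell$-th power in $F_P$.

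**Lemma 1.** *Suppose $q>1$. Let $f,g$ be monomials with $g$ not an $\ell$-th power, and let $\gamma^n=g$. Then $[F_P(\gamma):F_P]=n$, and the following are equivalent:*

- (a) $\alpha=(f,\gamma)_m$ *over* $F_P(\gamma)$;
- (b) $\langle\alpha,-g\rangle=0$ *and* $n\alpha=(f,-g)_m$ *over* $E$.

*If $(f,g)$ satisfies these conditions, then $(f',g)$ does so exactly when $f'/f$ is a power of $g$ modulo $m$-th powers.*

*Proof.* We first prove the following claim. If $z\in E^*\setminus E^{*\ell}$ and $d$ is a power of $\ell$, then $E'=E(z^{1/d})$ has degree $d$. Moreover, modulo $\ell^c$-th powers for any $c$, the group $E'^*$ is generated by $E^*$ and the element $-z^{1/d}$, whose norm is $-z$.

Take $d=\ell$. The space $E'^*/E'^{*\ell}$ has dimension $3$, and by Kummer theory the image of $E^*$ has dimension $2$. The element $z^{1/\ell}$ lies outside this image, since its norm $\pm z$ is not an $\ell$-th power. The claim follows by induction on $d$ and Nakayama's lemma.

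Put $\beta=\alpha-(f,\gamma)_m$ over $E(\gamma)$. By the claim and duality, $\beta=0$ if and only if $\operatorname{cor}\beta=0$ and $\langle\beta,-\gamma\rangle=0$. Now
$$\operatorname{cor}\beta=n\alpha-(f,-g)_m,\qquad\langle\beta,-\gamma\rangle=\langle\alpha,-g\rangle .$$
With the transfer principle, this proves the equivalence.

Finally, $(f'/f,-g)_m=0$ if and only if $f'/f$ is a norm from $E((-g)^{1/m})$. By the claim, these norms are generated by $g$ and the $m$-th powers. ∎

Call a pair of monomials $(f,g)$ **good** if one of the following holds:

- $q>1$, $g$ is not an $\ell$-th power, and the conditions of Lemma 1 hold;
- $q=1$ (so $m=1$), and $\alpha=(\lambda\theta,g)$ for some $\lambda$ with $N\lambda=0$.

Goodness is a condition over $F_P$, and it can be tested over either completion $E$. A good pair splits $\alpha$. Moreover $\alpha$ vanishes over any extension in which $g$ is an $N$-th power.

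### 3.3. Links

A pair $(f,g)$ over a field $L\supset F$ *kills the ramification* of a class if the class is unramified over every complete discretely valued field $(\Lambda,w)$ containing $L$ in which $f$ is an $m$-th power and $g$ is an $n$-th power.

Elements of $\mathcal O_K^*$ and of $R^*$ are roots of unity times infinitely $\ell$-divisible elements. So $w$ vanishes on $\mathcal O_K^*$, and on $R^*$ if $L\supset F_P$. In particular the residue characteristic of $\Lambda$ is $0$ or $p$, and constant characters are unramified.

**Definition.** Two pairs $\rho,\rho'$ over $F_P$ that split $\alpha$ are **linked** if the following holds. For every field $L\supset F_P$ and any two inequivalent discrete valuations $v,v'$ of $L$, there is a pair over $L$ that kills the ramification of $\alpha$, is equivalent to $\rho$ over $L_v$, and is equivalent to $\rho'$ over $L_{v'}$.

**Proposition 2.** *Any two good pairs are joined by a finite chain of pairs of monomials in which consecutive pairs are linked.*

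*Proof.* We use the following interpolation. Given $L,v,v'$ and a monomial $x$, choose $z\in L^*$ such that
$$X=xz^N\quad\text{satisfies}\quad v(X)>0>v'(X).$$
In a complete field $(\Lambda,w)$, the element $1\pm X$ is an $N$-th power if $w(X)>0$. It is $\pm x$ times an $N$-th power if $w(X)<0$. So when we interpolate between two splitting pairs by multiplying an entry by a power of $1\pm X$, we need only check ramification when $w(X)=0$.

**Case $q=1$.** Here $\ell$ is odd and a pair is just its second entry. By (1), $\alpha=(\lambda_0\theta,x)$ with $\lambda_0$ of order $\operatorname{per}\alpha$. Let $\alpha=(\lambda\theta,g)$ with $N\lambda=0$. Then $\lambda_0=i\lambda$ for some integer $i$. So $x^i$ is good, and $g=x^i\,\mathrm N(c)$ for some $c\in F_P(\lambda\theta)^*$.

Choose $c'\in(L\otimes F_P(\lambda\theta))^*$ close to $1$ above $v$ and close to $c$ above $v'$. Since $\alpha=(\lambda\theta,x^i\mathrm N(c'))$, the element $x^i\mathrm N(c')$ links $x^i$ to $g$.

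Two good powers $x^i,x^{i'}$ are linked by $x^i(1-X)^{i'-i}$, because $\alpha=(\lambda_0\theta,X)$ is unramified when $w(X)=0$.

**Case $q>1$.** Let $\mathcal G$ be the set of monomials $g$ that are not $\ell$-th powers and satisfy $\langle\alpha,-g\rangle=0$. If $x\in\mathcal G$ is primitive, choose $y$ as in (2). Then $\lambda'=0$, so
$$\alpha=(\psi,x),\qquad\psi=\lambda\theta+\omega[y],\qquad N\lambda=N\omega=0. \tag{3}$$
When $w(X)=0$, the residue of $\alpha=(\psi,X)$ is $\pm w(y)\,\omega[\bar X]$.

*Step 1: good pairs with the same $g$ are joined.* By Lemma 1 it suffices to join $(f,g)$ to $(fg,g)$. Take $x=g$, consider the pair $(f(1-X),g)$, and suppose $w(X)=0$.

If $w(1-X)>0$, then $g$ is an $N$-th power in $\Lambda$, so $\alpha_\Lambda=0$. If $w(1-X)=0$, then $m\mid w(f)$. Also $\Lambda$ contains an $n$-th root $\gamma$ of $g$, with $w(\gamma)=-m\,w(z)$. So $\alpha_\Lambda=(f,\gamma)_m$ is unramified.

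Thus $(f,g)$ is linked to $(-fg,g)$ whenever the latter is good. This finishes the step if $-1$ is an $m$-th power. Otherwise $\ell=2$ and $m=q$, so $q\mid n$. There are two subcases.

- If $g$ is not primitive, it is a nonsquare unit times a square. So $-g\equiv g^{1+q/2}$ modulo $q$-th powers. The exponent $1+q/2$ is odd, so repeating the link reaches $(fg,g)$.
- If $g$ is primitive, use $(f(1+X),g)$ instead. When $w(X)=0$, the residue $\pm w(y)\omega[\bar X]$ vanishes, because $X$ is an $n$-th power in $\Lambda$ and $q\mid n$.

*Step 2: changing $g$.* Call $g,g'\in\mathcal G$ *adjacent* if they are independent modulo $\ell$-th powers and $x=-g'/g$ is primitive. We show that then, for some integer $c$, the pairs $(x^c,g)$ and $(x^c,g')$ are good and linked.

Since $-x=(-g')/(-g)$, we have $x\in\mathcal G$, so (3) applies. Write
$$-g\equiv u^i(-y)^j(-x)^h$$
modulo $N$-th powers. By independence, $\ell$ does not divide both $i$ and $j$. By (2), $\lambda j=\omega i$. Hence $(\lambda,\omega)=(i\nu,j\nu)$ for some $\nu\in\mathbb Q_\ell/\mathbb Z_\ell$ with $N\nu=0$. Write $n\nu=-c/m$.

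Since $n\omega[-1]=0$, we obtain $n\psi=-(c/m)[u^i(-y)^j]$. Therefore
$$n\alpha=(x^c,-g)_m=(x^c,-g')_m ,$$
and both pairs are good.

Interpolate by $(x^c,g(1-X))$, and suppose $w(X)=0$. If $w(1-X)>0$, then $\alpha_\Lambda=(\psi,X)=0$. Otherwise $n\mid w(g)$. Since $w(g)\equiv j\,w(y)\pmod N$, it follows that
$$w(y)\,\omega=j\,w(y)\,\nu\in\mathbb Z\cdot (c/m).$$
So the residue of $\alpha$ is a multiple of $m^{-1}[\bar X^c]$. This is zero because $x^c$ is an $m$-th power in $\Lambda$.

*Step 3: $\mathcal G$ is connected under adjacency.* Let $W$ be the image of $\ker\langle\alpha,\cdot\rangle$ in the three-dimensional space $E^*/E^{*\ell}$. The kernel has cyclic quotient, so $\dim W\ge2$. The set $\mathcal G$ maps onto $W\setminus\{0\}$.

If $u\in W$, then $\mathcal G$ has both primitive and nonprimitive elements, and each element of one kind is adjacent to each element of the other. If $u\notin W$, any two independent elements of $\mathcal G$ are adjacent, and two dependent ones have a common neighbour.

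Steps 1–3 prove the proposition. ∎

## 4. Splitting pairs on a component

Let $\alpha\in\operatorname{Br}(F)$ have index dividing $N$. Choose a model on which the closed fibre and the ramification divisor of $\alpha$ together have strict normal crossings. At each closed point choose $t_1,t_2$ so that this union lies in $t_1t_2=0$. By §3.1, $\alpha$ is monomial at every closed point.

**Proposition 3.** *Let $S$ be a finite set of closed points on a component $\eta$. There is a pair over $F_\eta$ that splits $\alpha$ and, for each $P\in S$, is equivalent over $F_{\eta,P}$ to a good pair.*

*Proof.* Let $\kappa=\kappa(\eta)$ and write $\alpha=\alpha_0+(\chi,\pi)$ over $F_\eta$. Put $M=N/|\chi|$. By (F1), the order of $\alpha_0$ at each place $P$ divides $M|\chi_P|$. Enlarge $S$ so that it is nonempty and, outside $S$, the class $\alpha_0$ is split and $\chi$ is unramified.

We seek $f,h\in\kappa^*$, which we lift to units of $F_\eta$, and we take $g=h\pi^M$. Put $\varepsilon=(-1)^{M+1}$. Taking a residue gives, over $F_{\eta,P}$,
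$$\langle\alpha,-g\rangle=\pm\operatorname{inv}_P\big(M\alpha_0-(\chi,\varepsilon h)\big). \tag{4}$$

We use the following remark twice. If $\mu_\ell\subset\kappa_P$, every coset of the norm group of a cyclic extension of $\kappa_P$ contains an element that is not an $\ell$-th power. This holds because $\kappa_P^*/\kappa_P^{*\ell}$ is not cyclic.

**Case $M\mid n$.** The character $\varphi=(n/M)\chi$ has order $m$. Choose $f$ with $m^{-1}[f]=\varphi$. For $P\in S$ we choose $h_P\in\kappa_P^*$ with $(\chi,\varepsilon h_P)=M\alpha_0$, as follows.

- If $\mu_\ell\subset\kappa_P$, take any solution that is not an $\ell$-th power. Solutions exist because $\chi_P$ splits $M\alpha_0$. For $g_P=h_P\pi^M$ we have $M\alpha=(\chi,\varepsilon g_P)$, so $n\alpha=(\varphi,\varepsilon g_P)=(\varphi,-g_P)$. The sign needs checking only if $\ell=2$ and $M=1$, and then $(\varphi,-1)=n(\chi,-1)=0$. By (4), the pair $(f,g_P)$ satisfies Lemma 1(b).
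- If $\mu_\ell\not\subset\kappa_P$, then $\ell$ is odd and $\chi_P$ is constant. Choose a constant $\psi$ of order $M|\chi_P|$ with $M\psi=\chi_P$, and choose $h_P$ with $\alpha_0=(\psi,h_P)$. Then $\alpha=(\psi,h_P\pi^M)$ and $N\psi=0$.

By reciprocity, $\sum_{P\in S}\operatorname{inv}_P(\chi,h_P)=0$.

Let $H$ be the subgroup of the idèle group of $\kappa$ generated by $\kappa^*$, the $N$-th powers, $\prod_{P\notin S}\mathcal O_P^*$, and the groups $\kappa_P^*$ for those $P\notin S$ with $\chi_P=0$. It is open of finite index. Almost all places that split completely in $\kappa(\chi)$ split completely in the class field of $H$. By Chebotarev's theorem, that class field lies in $\kappa(\chi)$.

So $H$ contains every idèle killed by $\chi$, in particular the idèle with entries $h_P$ in $S$ and $1$ elsewhere. We obtain $h\in\kappa^*$ that equals $h_P$ modulo $N$-th powers for $P\in S$, and such that at each $P\notin S$ either $\chi_P=0$ or $N\mid v_P(h)$.

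The pair $(f,g)$ is as required at $S$. At $P\notin S$ we have $\alpha=(\chi_P,\pi)$. If $\chi_P\ne0$, choose a constant $\psi$ with $M\psi=\chi_P$. Then $N\psi=0$, $\alpha=(\psi,g)$ and $n\psi=\varphi_P$. So $(f,g)$ splits $\alpha$ over $F_{\eta,P}$.

**Case $n\mid M$ and $n\neq M$.** Now $m=(M/n)|\chi|>1$. By Kummer theory, choose $\varphi=m^{-1}[f]$ with $(M/n)\varphi=\chi$. We may arrange that $|\varphi_P|=(M/n)|\chi_P|$ for all $P\in S$. This is automatic where $\chi_P\neq0$. Where $\chi_P=0$, it is achieved by multiplying $f$ by a $|\chi|$-th power chosen by weak approximation.

Then $\varphi_P$ splits $n\alpha_0$ for $P\in S$. By weak approximation, choose $h$ so that at each $P\in S$ it is not an $\ell$-th power and $n\alpha_0=(\varphi,-h)$. At these places $n\alpha=(\varphi,-g)$ and $M\alpha_0=(\chi,\varepsilon h)$. So Lemma 1(b) holds by (4). At $P\notin S$, the class $\alpha=(\chi_P,\pi)$ is split by $\sqrt[m]f$.

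**Conclusion.** In both cases $(f,g)$ splits $\alpha$ over every $F_{\eta,P}$. Any field $F_\eta(\sqrt[m]f,\sqrt[n]g)$ is complete with global residue field. Both terms of the decomposition (F1) of $\alpha$ over this field vanish at every place of the residue field. They therefore vanish, by Chebotarev's theorem and the Hasse principle. ∎

## 5. The positive results

### Proof of Theorem B

Take the model of §4. For each component $\eta$, apply Proposition 3 with $S$ the set of its nodes, obtaining a pair $\rho_\eta$. By density we may take its entries in $F^*$.

Let $P$ be a node on $\eta$ and $\eta'$. Over their respective branch fields, $\rho_\eta$ and $\rho_{\eta'}$ are equivalent to good pairs. Join these by a chain $\rho_0,\dots,\rho_d$ as in Proposition 2, with $d\geq1$. Up to equivalence, all entries lie in $F^*$.

Blow up $P$, and then nodes above $P$, until $\eta$ and $\eta'$ are joined by a chain of $d-1$ exceptional curves. Assign $\rho_i$ to the $i$-th curve. The two end branch fields are unchanged, and $F_\xi\supset F_P$ for every point $\xi$ above $P$. Do this at every node.

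On the resulting model, every component $\eta$ carries a pair $\rho_\eta$ with entries in $F^*$ that splits $\alpha$ over $F_\eta$. At each node $Q$, apply the definition of a link to $L=F_Q$ and its two branch valuations. This gives a pair $\sigma_Q$ over $F_Q$ that kills the ramification of $\alpha$ and agrees with the adjacent pairs $\rho_\eta$ over the branch fields.

Let $Q$ be any other closed point, lying on $\eta$. The normal crossings condition still holds, so $\alpha$ is monomial at $Q$. Over $F_{\eta,Q}$, the pair $\rho_\eta$ is equivalent to a pair of monomials $\sigma_Q$. By the transfer principle, $\sigma_Q$ splits $\alpha$ over $F_Q$. For all but finitely many $Q$ we may take $\sigma_Q=\rho_\eta$.

Let $\mathcal P$ contain these exceptions, the nodes, and a point of each component. Apply (F2) to $\mu_m\times\mu_n$. We obtain a pair $(f,g)$ over $F$ that kills the ramification of $\alpha$ over every $F_\xi$.

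Every completion of a field $F(\sqrt[m]f,\sqrt[n]g)$ at a discrete valuation contains some $F_\xi$. So $\alpha$ is everywhere unramified over this field, and it vanishes there by (F3). ∎

### Cyclicity for $b\le s$

Let $\operatorname{ind}\alpha=N=\ell^b$ with $b\le s$. We may assume $N>2$. Theorem B with $m=1$ then gives $g\in F^*$ such that $F[T]/(T^N-g)$ splits $\alpha$. Put
$$F_1=F(\mu_N),\qquad F_2=F_1[T]/(T^N-g).$$

Let $L$ be any $F_\xi$ or any branch field. Since $k_F(\mu_N)=k_F(\mu_\ell)$, the degree $[L(\mu_N):L]$ is prime to $\ell$. Kummer theory over $L(\mu_N)$, followed by corestriction, gives three facts.

1. We have $\alpha_L=(\psi,g)$ for some $\psi\in H^1(L,\mathbb Z/N)$.
2. Every $\psi\in H^1(L,\mathbb Z/N)$ is the corestriction of a Kummer character of $L\otimes F_1$.
3. Such a $\psi$ satisfies $(\psi,g)=0$ if and only if it is the corestriction of a Kummer character of $L\otimes F_2$.

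The third fact uses the norm criterion for the vanishing of a symbol and the projection formula.

By facts 1 and 2 and weak approximation in $F_1$, there is for each $\eta$ a character $\psi_\eta\in H^1(F,\mathbb Z/N)$ with $\alpha=(\psi_\eta,g)$ over $F_\eta$. At almost all closed points $Q$ of $\eta$, the difference $\alpha-(\psi_\eta,g)$ is unramified on the local ring, so it vanishes over $F_Q$. Choose $\mathcal P$ as in (F2), containing the exceptions.

For $Q\in\mathcal P$, choose $\psi_Q$ with $\alpha=(\psi_Q,g)$ over $F_Q$. Over each branch field at $Q$ we have $(\psi_\eta-\psi_Q,g)=0$. By fact 3 and weak approximation in $F_Q\otimes F_2$, we can alter $\psi_Q$ so that it agrees with $\psi_\eta$ on each branch, without changing $(\psi_Q,g)$.

Patching gives $\psi\in H^1(F,\mathbb Z/N)$ with $\alpha=(\psi,g)$ over every $F_\xi$. By (F3), $\alpha=(\psi,g)$ over $F$. Since $\operatorname{ind}\alpha=N$, the field $F(\psi)$ is a cyclic maximal subfield. ∎

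### Crossed products for $b\le r+s$

Assume $\mu_{\ell^r}\subset F$. It remains to treat $r=s<b\le2r$. If $\ell^r=2$, the degree is $4$ and Albert's theorem applies. Otherwise apply Theorem B with $n=\ell^r$ and $m=\ell^{b-r}$. The splitting field $F(\sqrt[m]f,\sqrt[n]g)$ is abelian of degree at most $\ell^b$, so it is a maximal subfield. ∎

## 6. Prescribing classes on several components

The next lemma adapts Chen's patching construction [Ch]. Here $\ell$ is any prime.

**Lemma 4.** *Let $\eta_i$ be finitely many pairwise disjoint components, and let $a\le b$. Let $\alpha_i\in\operatorname{Br}(F_{\eta_i})$ have period dividing $\ell^a$ and index dividing $\ell^b$. If $\ell=p$, assume each $\alpha_i$ is a cyclic class with constant character. Then some $\alpha\in\operatorname{Br}(F)$, of period dividing $\ell^a$ and index dividing $\ell^b$, restricts to every $\alpha_i$.*

*Proof.* Write $\alpha_i=\alpha_0+(\chi,\pi)$ with $\pi\in F$. By (F1), a separable extension of $\kappa(\eta_i)$ of degree $\operatorname{ind}\alpha_i$ splits both $\chi$ and $\alpha_0$. Over a small affine open subset $U$ of the component, these data extend to a character, a Brauer class, and a finite étale cover splitting both. They lift to $\hat R_U$, because finite étale covers and Brauer classes lift uniquely over complete rings. So $\alpha_i$ comes from a class over $F_U$ with the same period and index.

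Choose $\mathcal P$ to contain the complements of these sets $U$ in their components. Use the zero class on the other components, and at the points of $\mathcal P$ lying on no $\eta_i$.

Let $P\in\mathcal P$ lie on $\eta_i$. Over $F_{\eta_i,P}$ we can write $\alpha_i=(\psi,x)$, with $\psi$ a character of $F_P$ of order dividing $\ell^a$. For $\ell\ne p$ this is (1). For $\ell=p$, note that units of the rank two valuation are norms from constant extensions. The class is therefore $(\psi,x)$ with $\psi$ constant and $x$ a primitive monomial, and its period is then $|\psi|$.

Choose $x'\in F_P^*$ close to $x$ on this branch, and close to $1$ on the other branch at $P$ if there is one. Use the class $(\psi,x')$ over $F_P$.

These classes agree over all branch fields, so (F2) gives $\alpha$. The index formula in (F2), applied to $\alpha$ and to $\ell^a\alpha$, gives the two bounds. ∎

Distinct components can always be made disjoint by blowing up, which does not change the fields $F_{\eta_i}$. We can make the period exactly $\ell^a$ by also prescribing $(\psi,\pi)$, with $\psi$ constant of order $\ell^a$, on one further exceptional component.

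## 7. Noncyclic algebras and noncrossed products

Let $\ell\neq p$. Fix a component $\eta$, put $\kappa=\kappa(\eta)$, and write $r_P=r(\kappa(P))$ for a place $P$. Let $b=e+d$ with $e,d\ge1$.

Choose a character $\chi$ of $\kappa$ of order $\ell^e$ that is locally unramified of order $\ell$ at a nonempty finite set of *test places*. By Grunwald–Wang we may prescribe finitely many other localizations as well. Choose $\alpha_0$ of local order $\ell^{d+1}$ at the test places and split elsewhere. This is possible if we take the test places in pairs with opposite invariants. By (F1), the division algebra $D$ of
$$\alpha=\alpha_0+(\chi,\pi)$$
has index $\ell^b$ and period $\ell^{\max(e,d+1)}$.

Suppose a Galois extension of $\kappa$, with group $G$ of order $\ell^b$, contains $\kappa(\chi)$ and splits $\alpha_0$. Put
$$B=\ker\chi\ \subset\ H=\ker(\ell\chi)\ \subset\ G .$$
The decomposition group at a test place lies in $H$ and has order at least $\ell^{d+1}=|H|$. Hence
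$$\text{the decomposition group at every test place is }H. \tag{5}$$

**Lemma 5.** *If $\mu_\ell\not\subset k_\eta$, we can choose $D$ so that all its Galois maximal subfields are cyclic.*

*Proof.* Take a test place with $r_P=0$. Every Galois $\ell$-extension of $F_\eta$ or of $\kappa_P$ is unramified, because its residue field does not contain $\mu_\ell$. So a Galois maximal subfield gives a group $G$ as above, and $H$ is cyclic by (5). Every element of $G$ of order $\ell$ lies in $H$. Thus $G$ has a unique subgroup of order $\ell$. Since $\ell$ is odd, $G$ is cyclic. ∎

**Lemma 6.** *Suppose $s(k_\eta)=s<b$, and that $\ell$ is odd or $e=1$. Then we can choose $D$ noncyclic.*

*Proof.* Take a test place $P_1$ with $r_{P_1}\le s$. Take another place $P_2$ with $r_{P_2}=\max(e,s)<b$, and make $\chi$ totally ramified of order $\ell^e$ there. Such places exist, since all large degrees occur.

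Suppose a character $\psi$ of $F_\eta$ of order $\ell^b$ splits $\alpha$. The field $L=F_\eta(\psi)$ embeds in $D$, so its ramification index is $\ell^i$ with $i\le e$. Write $\psi=\psi_0+\omega[\pi]$, with $\psi_0$ unramified and $\omega$ of order $\ell^i$. The residue field of $L$ is $\kappa(\ell^i\psi_0)$. It has degree $\ell^{b-i}$, and it kills $\ell^i\chi$ because $\alpha_L=0$.

Suppose $i<e$. Comparing orders shows that $\ell^i\chi$ is a multiple of $\ell^{i+d}\psi_0$. Every character has ramification index at most $\ell^{r_{P_2}}$ at $P_2$. So $e-i\le r_{P_2}-i-d$, which contradicts $r_{P_2}<b$.

Suppose $i=e$. A uniformizer of $L$ has norm $z=c\pi^{\ell^d}$ with $c$ a unit. By the projection formula, $\alpha\cup(z)=0$ and $(\psi,z)=0$. Taking residues gives
$$\ell^d\alpha_0=(\chi,\bar c),\qquad \ell^d\psi_0=\omega[\bar c].$$
No sign terms occur, since $d\ge1$. At $P_1$ we have $\ell^d\alpha_0\ne0$, so the first equation forces $\ell\nmid v_{P_1}(\bar c)$. Then $\omega[\bar c]$ has ramification index $\ell^e$ at $P_1$. But the ramification index of $\ell^d\psi_0$ there is at most $\max(1,\ell^{s-d})<\ell^e$. This is a contradiction. ∎

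**Lemma 7.** *Suppose $r(k_\eta)=r\ge1$. If $e,d>r$, we can choose $D$ to be a noncrossed product. There is also a noncrossed product over $F_\eta$ of period and index $\ell^{2r+1}$.*

*Proof.* Take test places $P_1,P_3$ with $r_{P_1}=r$ and $r_{P_3}\ge b$. Take another place $P_2$ with $r_{P_2}=r$, and make $\chi_{P_2}$ totally ramified of order $\ell^r$. If $D$ is a crossed product, (F1) gives a group $G$ as above.

By (5) at $P_3$, the group $H$ is abelian and generated by two elements.

At $P_1$, the inertia group $I\subset B$ therefore has order at most $\ell^r$. So $H/I$ is cyclic of order at least $\ell^{d+1-r}\geq\ell^2$, and $B/I$ is its subgroup of index $\ell$. Consequently
$$h^\ell\notin B^\ell\quad\text{for all }h\in H\setminus B. \tag{6}$$

At $P_2$, let $\tau$ generate inertia and let $\sigma$ lift Frobenius. Since $\chi_{P_2}$ is totally ramified, we may take $\sigma\in B$. With $Q=|\kappa(P_2)|$,
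$$\tau^{Q-1}=\sigma\cdot\tau\sigma^{-1}\tau^{-1}.$$
The group $G/B$ acts on $B/B^\ell$, which has dimension at most $2$ over $\mathbb F_\ell$. So it acts through a group of order at most $\ell$. As $e>r$, the image of $\tau$ in $G/B$ is an $\ell$-th power, and hence acts trivially. Thus $\tau^{Q-1}\in B^\ell$. But $h=\tau^{(Q-1)/\ell}$ lies in $H\setminus B$, because $\chi(h)$ has order $\ell$. This contradicts (6).

For the last assertion take $e=r$ and $d=r+1$. At $P_3$ and its partner, instead make $\chi$ unramified of order $\ell^r$ and $\alpha_0$ of order $\ell^b$. The period and index are then both $\ell^{b}=\ell^{2r+1}$. The decomposition group at $P_3$ is all of $G$, so $G$ is abelian. Statement (6) holds as before, and $\tau^{Q-1}=1$ contradicts it. ∎

### End of the proof of Theorem A

Suppose an $F$-division algebra remains a division algebra over $F_\eta$. Then a Galois maximal subfield remains one over $F_\eta$, with the same group. We apply this to lifts given by Lemma 4.

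The degrees $[k_\eta:k_F]$ have greatest common divisor $1$. Choose $\eta$ for which this degree is prime to $\ell$. Then $s(k_\eta)=s$, and $r(k_\eta)=r$ if $r>0$.

**Part 1.** If $b>s$, lift the algebra of Lemma 6 with $e=1$. The lift is noncyclic of index $\ell^b$. The converse was proved in §5.

**Part 3.** Suppose $a\le b\le2a-1$. Put $e=\lceil b/2\rceil$ and $d=\lfloor b/2\rfloor$, so that $\max(e,d+1)\le a$.

If $r>0$, then $b\ge2r+2$, so $e,d>r$. Lift the algebra of Lemma 7.

If $r=0$, then $\ell$ is odd and some component $\eta'$ has $\mu_\ell\not\subset k_{\eta'}$. We may assume $\eta'\ne\eta$, by replacing $\eta'$ with the exceptional curve over one of its points of degree prime to $\ell-1$. Prescribe the algebra of Lemma 5 at $\eta'$ and that of Lemma 6 at $\eta$. A Galois maximal subfield of the lift would be both cyclic and noncyclic.

In both cases we get a noncrossed product of index $\ell^b$. Its period can be made exactly $\ell^a$, as noted after Lemma 4.

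Conversely, $a\le b$ always holds. By [BMT16], a class of period $\ell^a$ is split by an abelian extension of degree dividing $\ell^{2a}$. So $b\le2a$, and the algebra is a crossed product if $b=2a$.

**Part 2.** Existence follows from part 3 with $a=b$, except when $r>0$ and $b=2r+1$. In that case lift the last algebra of Lemma 7. The positive assertion was proved in §5. ∎

## 8. Proof of Theorem C

Put $d=b-a$, so that $0\le d\le a-1$. Fix a component $\eta$, and a constant character $\vartheta$ of $\kappa=\kappa(\eta)$ of order $\ell^b$. Choose a place $P$ whose degree over $k_\eta$ has $\ell$-adic valuation $d$. Then $|\vartheta_P|=\ell^a$, so $P$ splits completely in $\kappa(\ell^a\vartheta)$. Hence there is a norm $h\in\kappa^*$ from this field with $v_P(h)=1$.

Over $F_\eta$ put
$$\beta=(\vartheta,h\pi^{\ell^d})=(\vartheta,h)+(\ell^d\vartheta,\pi).$$
Its period is $\ell^a$, and its index divides $\ell^b$.

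Let $j\in\{0,1\}$. The residue character $\ell^{d+j}\vartheta$ of $\ell^j\beta$ has order $\ell^{a-j}$, and has order $\ell^{a-d-j}$ at $P$. The class $\ell^j(\vartheta,h)$ has order $\ell^{a-j}$ at $P$. By (F1),
$$\operatorname{ind}(\ell^j\beta)\ge\ell^{a-j}\cdot\ell^d=\ell^{b-j}.$$

Lemma 4 applies even if $\ell=p$. It gives an $F$-division algebra $D$ of period $\ell^a$ and index $\ell^b$ with $\operatorname{ind}(\ell[D])\ge\ell^{b-1}$.

We conclude by Saltman's criterion [Sa79]. Suppose $D=D_1\otimes D_2$ with both factors nontrivial. By a theorem of Albert [Al], $\operatorname{ind}(\ell[D_i])$ divides $\operatorname{ind}(D_i)/\ell$. Then $\operatorname{ind}(\ell[D])\le\ell^{b-2}$, a contradiction. ∎
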